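# A short proof of leader fixation in the multiplicative coalescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Bhamidi and Sen showed that the last change of leader in the multiplicative coalescent takes place within $O(1)$ of the critical time in the Brownian regime, and at most $O(1)$ after it in the heavy-tailed regime. We derive both results from one pair of tail bounds, valid for every finite initial configuration. The proof consists of drift computations for a finite Markov chain, and uses no scaling limit, exploration process or random graph estimate. The same method shows that in the heavy-tailed regime the initial leader keeps the lead forever with probability bounded away from zero, provided that it starts ahead by a constant factor. This answers a question of those authors.

## 1. Introduction

In the random graph process of Erdős and Rényi [6], edges are added to $n$ vertices one at a time in uniformly random order. A giant component forms when the number of edges is $n/2+O(n^{2/3})$. Aldous [3] showed that within this window the rescaled component sizes are described by the multiplicative coalescent.

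**Leader problem.** Call a largest component a *leader*. Erdős proposed regarding the process as a race between components, and one may ask when the winner takes the lead for good. Łuczak [9] proved by enumerative methods that this also happens at $n/2+O(n^{2/3})$ edges. His theorem is an ingredient in the scaling limit of the minimal spanning tree [2]. Addario-Berry, Bhamidi and Sen [1] extended it to the multiplicative coalescent, in a Brownian and a heavy-tailed regime.

**Aim of this paper.** We give an elementary proof of the results of [1] on the fixation time. The argument in [1] first shows that one component carries nearly all of the $\ell^2$ norm late in the critical window, and then uses a submartingale to keep that component ahead. The first step is the expensive one. It rests on the scaling limits of [3, 4], combined in the Brownian regime with a supercritical estimate of Janson and Luczak [7]. In the heavy-tailed regime it requires an analysis of the excursions of a thinned Lévy process, using the Klein–Rio inequality [8]. The lower bound on the fixation time also uses the behavior of the limiting process near time $-\infty$.

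We avoid all of these inputs. Let $S_2(t)$ be the sum of the squared masses at time $t$. The main observation is that
$$\mathbb P(\text{the leader changes after time }t)\le -4\,\frac{d}{dt}\,\mathbb E\big[1/S_2(t)\big].$$
So, from any state, the expected time to fixation is at most $4/S_2$, and no information about the supercritical phase is needed. It remains to follow the process until shortly before the critical time, which takes one stopping argument.

Several ideas are borrowed. The supermartingale in Lemma 4.3 is that of [1, Proposition 4.3], and we reprove it in a few lines. The plan for the lower bound, which is to show that an early leader stays too small, is also from [1], as is its iteration in Section 5. The study of $1/S_2$ and of normalized moments by stochastic calculus goes back to Aldous [3] and Aldous and Limic [4]. Bhamidi, Budhiraja and Wang [5] apply it to bounded-size rules, using essentially the two quantities of our Lemma 4.4. The displayed inequality and the uniform bounds that follow from it appear to be new.

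### 1.1. The multiplicative coalescent

Let $\mathbf x=(x_1\ge x_2\ge\cdots)$ be a finite, nonempty list of positive masses. In the graph process $(G(\mathbf x,t),\,t\ge0)$ there are initially no edges, and edges between $i$ and $j$ arrive at rate $x_ix_j$, independently for different pairs. The mass of a component is the sum of the masses of its vertices. Thus any two components merge at a rate equal to the product of their masses.

A *leader* is a component of maximal mass. There is *no change of leader* in $[s,s')$ if some leader at time $s$ is contained in a leader at every time in $[s,s')$. This property passes to subintervals. The fixation time is
$$L(\mathbf x)=\inf\{s\ge0:\text{ there is no change of leader in }[s,\infty)\}.$$

Write $\sigma_r=\sigma_r(\mathbf x)=\sum_ix_i^r$. The two regimes of [1] concern a sequence $\mathbf x^{(n)}$ of such lists, with limits taken as $n\to\infty$.

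**Condition I (Brownian).** $x_1/\sigma_2\to0$ and $\sigma_3/\sigma_2^3\to1$.

**Condition II (heavy-tailed).** $x_i/\sigma_2\to c_i$ for each $i$, and $\sigma_3/\sigma_2^3\to\sum_ic_i^3$. Here $c_i\,i^{\alpha}$ is bounded away from $0$ and $\infty$ for some $\alpha\in(1/3,1/2)$.

## 2. Main results

For a configuration $\mathbf x$, define
$$t_c=\frac1{\sigma_2},\qquad w=\frac{\sigma_3^{2/3}}{\sigma_2^2},\qquad \beta=\frac{\sigma_4}{\sigma_3^{4/3}}.$$
These are the critical time, the width of the critical window, and a measure of the influence of the heaviest vertices.

**Theorem 2.1.** *There is an absolute constant $C$ such that, for every $\mathbf x$ and every $\lambda>0$,*
$$\mathbb P\big(L(\mathbf x)>t_c+\lambda w\big)\le C\lambda^{-1/2},\tag{2.1}$$
$$\mathbb P\big(L(\mathbf x)<t_c-\lambda w\big)\le C(\beta+1/\lambda)^{1/8}.\tag{2.2}$$
*In particular, the sequence $L(\mathbf x^{(n)})-1/\sigma_2(\mathbf x^{(n)})$ is tight under Condition I, and its positive part is tight under Condition II.*

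The last sentence is [1, Theorems 2.1 and 2.2]. To deduce it, note that $w$ is bounded under either condition, so (2.1) gives tightness of the positive parts. Under Condition I we also have $\beta\le x_1/\sigma_3^{1/3}\to0$, so (2.2) gives tightness of the negative parts.

Let $N^{(n)}$ be the largest $k$ such that $[0,t_c)$ can be divided into $k$ intervals, each containing a change of leader in $G(\mathbf x^{(n)},\cdot)$. Set $N^{(n)}=0$ if there is no change. The next result is [1, Theorem 2.4].

**Theorem 2.2.** *Under Condition I, $N^{(n)}\to\infty$ in probability.*

In the heavy-tailed regime there may be no change at all.

**Theorem 2.3.** *For $\delta\in(0,1)$ and $b\ge1$ there is $\kappa>0$ with the following property. If $x_2\le(1-\delta)x_1$ and $\sigma_3\le bx_1^3$, then with probability at least $\kappa$ the component of vertex $1$ is the unique leader at all times. In particular, under Condition II with $c_1>c_2$,*
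$$\liminf_{n\to\infty}\mathbb P\big(L(\mathbf x^{(n)})=0\big)>0.$$

Under Condition II we have $t_c=\sum_i(x_i/\sigma_2)^2\to\infty$. Hence Theorem 2.3 implies [1, Theorem 2.3], on the failure of two-sided tightness. It also answers the question in [1, Remark 2].

**Remark.** For $n$ unit masses, $t_c=1/n$, $w=n^{-4/3}$ and $\beta=n^{-1/3}$. For fixed real $\lambda$, the number of adjacent pairs at time $t_c+\lambda w$ is binomial, with mean $n/2+\lambda n^{2/3}/2+O(1)$ and variance $O(n)$. So Theorem 2.1 contains Łuczak's theorem.

## 3. Preliminaries

### 3.1. Notation

The letter $C$ denotes an absolute constant that may vary between occurrences, and the constants in $O(\cdot)$ are absolute as well. We write $z_i$ for the current component masses and set
$$S_r=\sum_iz_i^r,\qquad M=\max_iz_i,$$
usually omitting the time argument. To *tag* a component means to follow, from then on, the component that contains it. The mass of the tagged component is denoted by $m$.

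Multiplying all masses by $a>0$ speeds up the process by the factor $a^2$. It also divides $t_c$ and $w$ by $a^2$, and leaves $\beta$ unchanged. We may therefore assume in Sections 4 and 6 that
$$w=1,\quad\text{so that}\quad \sigma_3=\sigma_2^3\ \text{ and }\ \beta=\sigma_4/\sigma_2^4 .$$
For $\mu>0$, put $s_\mu=\max(t_c-\mu,0)$.

### 3.2. Drifts

The partition into components is a Markov chain with finitely many states. If $g=(g_{ij})$ assigns a number to each possible merger, write
$$\langle g\rangle=\sum_{i<j}z_iz_j\,g_{ij}.$$
Let $f$ be a function of time and state that is smooth in time, and let $\Delta f$ be its increment in a merger. Its *drift* is $\mathcal Af=\partial_tf+\langle\Delta f\rangle$. Dynkin's formula states that $f(t)-\int_0^t\mathcal Af\,ds$ is a martingale. Expanding the increments gives
$$\mathcal A(fg)=f\,\mathcal Ag+g\,\mathcal Af+\langle\Delta f\,\Delta g\rangle.\tag{3.1}$$

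Merging components $i$ and $j$ multiplies $S_2$ by $1+u$ and $S_3$ by $1+v$, where
$$u=\frac{2z_iz_j}{S_2}\le1,\qquad v=\frac{3z_iz_j(z_i+z_j)}{S_3}\le\frac{6Mz_iz_j}{S_3}.$$
Summing over pairs, we get
$$\langle u\rangle=S_2-\frac{S_4}{S_2},\qquad \langle u^2\rangle\le\frac{2S_3^2}{S_2^2},\qquad \langle v\rangle=3S_2-\frac{3S_5}{S_3},\qquad \langle v^2\rangle\le18M^2.\tag{3.2}$$
We will also use the following consequences of Taylor's theorem, valid for $y\ge0$ and $r\ge1$:
$$|\log(1+y)-y|\le y^2,\qquad |(1+y)^{-r}-1+ry|\le r^2y^2.\tag{3.3}$$

## 4. Proof of Theorem 2.1

The two tails are handled by the following propositions. Recall that $w=1$.

**Proposition 4.1.** *For $\mu\ge2$ and $\lambda>0$,*
$$\mathbb P(L>t_c+\lambda)\le C/\mu+8\mu/\lambda .$$

**Proposition 4.2.** *For $2\le\mu<\lambda\le t_c$,*
$$\mathbb P\big(\text{no change of leader in }[s_\lambda,s_\mu)\big)\le C/\mu+C\mu(\beta+1/\lambda)^{1/4}.$$

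Taking $\mu=\lambda^{1/2}$ in Proposition 4.1 gives (2.1). For (2.2) we may assume $\lambda\le t_c$, and we take $\mu=(\beta+1/\lambda)^{-1/8}\le\lambda^{1/8}$ in Proposition 4.2. In either case, if the chosen $\mu$ is less than $2$, then the desired bound is trivial.

We begin with the observation from the introduction.

**Lemma 4.3.** *For any initial configuration $\mathbf x$ and any tagged component, $D=1-m^2/S_2$ is a supermartingale, and*
$$\mathbb P(\text{the tagged component ever fails to be the unique leader})\le2D(0).\tag{4.1}$$
*Moreover,*
$$\mathbb E\,L(\mathbf x)\le4/\sigma_2(\mathbf x).\tag{4.2}$$

**Proof.** The squared masses of the untagged components sum to $DS_2$. When the tagged component absorbs component $j$, this sum decreases and $S_2$ is multiplied by $1+u$. So $D$ falls by at least $Du/(1+u)\ge Dmz_j/S_2$. When two untagged components $i,j$ merge, $D$ rises by at most $2m^2z_iz_j/S_2^2$. Hence, with sums over untagged components,
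$$\mathcal AD\le-\frac{Dm^2}{S_2}\sum_jz_j^2+\frac{m^2}{S_2^2}\Big(\sum_jz_j^2\Big)^2=0.$$
The tagged component is the unique leader whenever $D<1/2$. Thus (4.1) follows from the maximal inequality for nonnegative supermartingales.

Now tag a leader at time $t$. By (4.1) and the Markov property,
$$\mathbb P(L>t)\le2\,\mathbb E\big[1-M(t)^2/S_2(t)\big].$$
On the other hand, since $u\le1$ and $S_4\le M^2S_2$,
$$-\mathcal A\Big(\frac1{S_2}\Big)=\frac1{S_2}\Big\langle\frac u{1+u}\Big\rangle\ge\frac12\Big(1-\frac{S_4}{S_2^2}\Big)\ge\frac12\Big(1-\frac{M^2}{S_2}\Big).$$
Therefore $\mathbb P(L>t)\le-4\frac d{dt}\mathbb E[1/S_2(t)]$. Integrating over $t\ge0$ gives (4.2). ∎

Next we follow the process up to the critical window. Let $\ell=t_c-t$ be the time remaining, and define
$$H=\frac1{S_2}-\ell,\qquad K=\log\frac{S_3}{S_2^3},\qquad T=\inf\{t\ge0:H^2+K^2\ge1\}.$$
Both $H$ and $K$ vanish at time $0$, so $T>0$. Call a time $t$ *good* if $t<T$ and $\ell\ge2$. At good times, the definition of $T$ gives
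$$\ell/2\le1/S_2\le2\ell,\qquad e^{-1}\le S_3/S_2^3\le e,\qquad M\le S_3^{1/3}=O(\ell^{-1}).\tag{4.3}$$

**Lemma 4.4.** *For $\mu\ge2$, we have $\mathbb P(T\le s_\mu)\le C/\mu$.*

**Proof.** Consider a good time. Since $S_4\le MS_3$ and $S_5\le M^2S_3$, it follows from (3.2) and (4.3) that
$$\langle u\rangle=S_2+O(\ell^{-3}),\quad\langle u^2\rangle=O(\ell^{-4}),\quad\langle v\rangle=3S_2+O(\ell^{-2}),\quad\langle v^2\rangle=O(\ell^{-2}).$$
By (3.3), for $1\le r\le4$,
$$\mathcal A(S_2^{-r})=S_2^{-r}\big\langle(1+u)^{-r}-1\big\rangle=S_2^{-r}\big(-rS_2+O(\ell^{-3})\big).\tag{4.4}$$
The case $r=1$ gives $\mathcal AH=O(\ell^{-2})$. Also $\langle(\Delta H)^2\rangle\le\langle u^2\rangle/S_2^2=O(\ell^{-2})$. Next, $\Delta K=\log(1+v)-3\log(1+u)$, so
$$\mathcal AK=\langle v-3u\rangle+O\big(\langle u^2+v^2\rangle\big)=O(\ell^{-2}),\qquad\langle(\Delta K)^2\rangle\le\langle v^2+9u^2\rangle=O(\ell^{-2}).$$
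As $|H|,|K|\le1$, formula (3.1) yields $\mathcal A(H^2+K^2)\le C\ell^{-2}$.

Every time before $T\wedge s_\mu$ is good and has $\ell\ge\mu$. By Markov's inequality and Dynkin's formula,
$$\mathbb P(T\le s_\mu)\le\mathbb E\big[(H^2+K^2)(T\wedge s_\mu)\big]\le C\int_\mu^\infty\frac{d\ell}{\ell^2}=\frac C\mu.\qquad∎$$

**Proof of Proposition 4.1.** On $\{T>s_\mu\}$ we have $1/S_2(s_\mu)\le\mu+1\le2\mu$. Apply (4.2) to the process restarted at time $s_\mu$. On this event, the conditional expectation of $(L-s_\mu)^+$ is at most $8\mu$. Since $s_\mu\le t_c$, Markov's inequality and Lemma 4.4 finish the proof. ∎

**Proof of Proposition 4.2.** We measure masses in units of $S_2$. In these units the leader at time $s_\lambda$ is small, a tagged component has almost no upward drift, and the leader at time $s_\mu$ is at least of order $1/\mu$.

Let $Q=S_4/S_2^4$, so that $Q(0)=\beta$ and $M/S_2\le Q^{1/4}$. Direct summation gives $\mathcal Am\le mS_2$ and
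$$\mathcal AS_4=\big\langle4z_i^3z_j+6z_i^2z_j^2+4z_iz_j^3\big\rangle\le4S_2S_4+3S_3^2.$$
Apply (3.1) to the products $S_4\cdot S_2^{-4}$ and $m\cdot S_2^{-1}$. In each, the first factor is nondecreasing and the second is nonincreasing, so the last term of (3.1) is at most $0$. The leading terms cancel by (4.4), and at good times we are left with
$$\mathcal AQ\le\frac{3S_3^2+C\ell^{-3}S_4}{S_2^4}\le C\ell^{-2},\qquad \mathcal A\Big(\frac m{S_2}\Big)\le C\ell^{-3}\frac m{S_2}\le C\ell^{-3}.\tag{4.5}$$
The first bound gives
$$\mathbb E\big[Q(s_\lambda);\,T>s_\lambda\big]\le\mathbb E\,Q(T\wedge s_\lambda)\le\beta+C/\lambda.\tag{4.6}$$

There may be several leaders at time $s_\lambda$, so we wait before tagging one. Let $\tau$ be the first time after $s_\lambda$ at which $M$ increases, or $s_\mu$ if that comes sooner. Tag a leader at time $\tau$. One merger can at most double $M$, so
$$(m/S_2)(\tau)\le2Q(s_\lambda)^{1/4}.$$
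On $\{T>\tau\}$, use the second bound in (4.5) between times $\tau$ and $T\wedge s_\mu$. Together with (4.6) and Jensen's inequality, this gives
$$\mathbb E\big[(m/S_2)(s_\mu);\,T>s_\mu\big]\le C(\beta+1/\lambda)^{1/4}+C\mu^{-2}.\tag{4.7}$$

Suppose there is no change of leader in $[s_\lambda,s_\mu)$. Then almost surely the tagged component is a leader at time $s_\mu$. This is clear if $\tau=s_\mu$. Otherwise it is the only leader at time $\tau$, so it must be the one that keeps the lead, and almost surely no merger occurs at time $s_\mu$ itself. If in addition $T>s_\mu$, then by (4.3), at time $s_\mu$,
$$\frac m{S_2}=\frac M{S_2}\ge\frac{S_3}{S_2^2}\ge\frac{S_2}e\ge\frac1{2e\mu}.$$
By (4.7) and Markov's inequality, the probability that there is no change and $T>s_\mu$ is at most $C\mu(\beta+1/\lambda)^{1/4}+C/\mu$. Lemma 4.4 covers the event $T\le s_\mu$. ∎

This completes the proof of Theorem 2.1.

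## 5. Proof of Theorem 2.2

Under Condition I we have $w\to1$ and $\beta\to0$. Also $t_c\to\infty$, because $\sigma_3\le x_1\sigma_2$ gives $t_c\ge(\sigma_3/\sigma_2^3)(\sigma_2/x_1)$.

Fix $k\ge1$ and $\mu_0\ge2$, and put $\mu_{j+1}=\mu_j^8$. For large $n$, the $k$ disjoint intervals
$$[t_c-\mu_{j+1}w,\ t_c-\mu_jw),\qquad 0\le j<k,$$
lie in $[0,t_c)$. By Proposition 4.2 and scaling, the $j$-th interval contains no change of leader with probability at most $C/\mu_j+o(1)$. Hence $\limsup_n\mathbb P(N^{(n)}<k)\le Ck/\mu_0$. Now let $\mu_0\to\infty$. ∎

## 6. Proof of Theorem 2.3

Tag vertex $1$. For each untagged component put $y_j=z_j/m$, and let $\rho_k=\sum_jy_j^k$. If $\rho_k<1$ for some $k$, then the tagged component is the unique leader.

**Lemma 6.1.** *Let $k\ge2$ be an integer. Whenever the tagged component is a leader,*
$$\mathcal A\rho_k\le m^2\rho_3\,(2^k\rho_3+k^2\rho_k).$$

**Proof.** Untagged components $i,j$ merge at rate $m^2y_iy_j$. Since $y_i,y_j\le1$, such a merger raises $\rho_k$ by at most $k(y_i^{k-1}y_j+y_iy_j^{k-1})+2^ky_i^2y_j^2$. These mergers contribute at most $m^2(k\rho_2\rho_k+2^k\rho_3^2)$ to the drift.

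The tagged component absorbs $j$ at rate $m^2y_j$, and the new value of $\rho_k$ is then at most $\rho_k(1+y_j)^{-k}$. By (3.3), these mergers contribute at most $m^2(-k\rho_2\rho_k+k^2\rho_3\rho_k)$. Adding the two contributions proves the lemma. ∎

**Completing the proof of Theorem 2.3.** We first bring the tagged component to the critical window with its lead intact. We then show that it has a positive chance of becoming large enough for (4.1) to apply. Below, $C'$ denotes constants that depend only on $\delta$ and $b$.

*Step 1.* Choose an integer $r\ge3$ with $b(1-\delta)^{r-3}\le1/32$, and set
$$F=\rho_r+\frac{\rho_3}{32b}.$$
Then $F(0)\le1/16$. Let $\tau$ be the first time at which $F\ge1/4$, and let $\mu\ge2$. Before time $\tau\wedge T\wedge s_\mu$, Lemma 6.1 and (4.3) give $\mathcal AF\le C'm^2\le C'\ell^{-2}$. Hence $\mathbb EF(\tau\wedge T\wedge s_\mu)\le1/16+C'/\mu$. By Markov's inequality and Lemma 4.4,
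$$\mathbb P(\tau\wedge T\le s_\mu)\le1/4+C'/\mu .$$
Fix $\mu=\mu(\delta,b)$ so that this is at most $1/2$.

On the event $\{\tau\wedge T>s_\mu\}$, the tagged component is the unique leader throughout $[0,s_\mu]$. At time $s_\mu$ we then have $\rho_r<1/4$, $1/S_2\le2\mu$, and $m^3=S_3/(1+\rho_3)\ge S_2^3/(9eb)$. Consequently
$$\rho_2\le S_2/m^2\le2\mu(9eb)^{2/3}=:B .$$

*Step 2.* Restart the process from such a state. Let $\theta=1/(4B)$ and $J=\rho_r+\theta\rho_2$, so that initially $J\le1/2$. Stop at the first time that $J$ is outside $(\theta/3,1)$. This time is almost surely finite, because $J=0$ once the graph is connected.

Before the process stops, the tagged component is the unique leader and $\rho_3\le\rho_2\le1/\theta$. So Lemma 6.1 gives $\mathcal AJ\le C'm^2\rho_3$. Moreover, absorbing component $j$ lowers $J$ by at least $Jy_j/(1+y_j)\ge\theta y_j/6$. Use $e^z-1\ge z+z^2/2$ (valid for $z\ge0$) for these mergers, and $e^z-1\ge z$ for all others. For $a>0$ we obtain
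$$e^{aJ}\mathcal A\big(e^{-aJ}\big)\ge-a\,\mathcal AJ+\frac{a^2}2\sum_jm^2y_j\Big(\frac{\theta y_j}6\Big)^2\ge am^2\rho_3\Big(\frac{a\theta^2}{72}-C'\Big).$$
Fix $a=a(\delta,b)>0$ so that the right side is nonnegative. The stopped process $e^{-aJ}$ is then a submartingale with values in $[0,1]$. If $p$ is the probability of stopping with $J\le\theta/3$, optional stopping gives $e^{-a/2}\le p+e^{-a}$.

Finally, if $J\le\theta/3$, then $\rho_2\le1/3$ and $D=\rho_2/(1+\rho_2)\le1/4$. By (4.1), the tagged component then remains the unique leader forever with probability at least $1/2$. The theorem follows with $\kappa=(e^{-a/2}-e^{-a})/4$. Its last assertion holds because, under Condition II, $x_2/x_1\to c_2/c_1$ and $\sigma_3/x_1^3\to\sum_ic_i^3/c_1^3<\infty$. ∎
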